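# Fano manifolds with torsion in $H^3$ from quadrics of rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every even dimension $n\ge 4$ we construct a new family of Fano manifolds of Picard number one with $H^3(X,\mathbb Z)\simeq\mathbb Z/2$. They satisfy $h^0(-K_X)=n/2+1$, and their anticanonical degrees are Catalan numbers. They are not deformation equivalent to the examples of Ottem and Rennemo. The first member is a fourfold of degree two.

## 1. Introduction

All varieties are defined over $\mathbb C$. A *Fano manifold* is a smooth projective variety with ample anticanonical bundle.

The torsion subgroup of $H^3(X,\mathbb Z)$ is a stable birational invariant of smooth projective varieties [AM]. It vanishes for Fano manifolds of dimension at most three, and Beauville asked whether it vanishes for all Fano manifolds. Ottem and Rennemo [OR] found a counterexample of Picard number one in each even dimension $n\geq 4$.

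Their varieties are linear sections of the double cover of the locus of quadrics of rank at most four. Such covers exist for every even rank and were studied by Hosono and Takagi [HT], but it is shown in [OR] that no larger rank has a smooth Fano general linear section. A weak Fano fourfold with Brauer group $\mathbb Z/2$ appears in [S]. As far as we know, the series of [OR] is the only one in the literature consisting of Fano manifolds of Picard number one with torsion in $H^3$. We show that there is a second series.

**Theorem 1.1.** *For every even $n\ge4$ there is a Fano manifold $X$ of dimension $n$ with the following properties.*

1. *$\operatorname{Pic}X=\mathbb ZK_X$ and $\operatorname{Br}X\simeq H^3(X,\mathbb Z)\simeq\mathbb Z/2$.*
2. *$h^0(-K_X)=\frac n2+1$ and $(-K_X)^n=\frac1{n/2+1}\binom n{n/2}$.*
3. *The base scheme of $|-K_X|$ is smooth of dimension $\frac n2-1$, and $|-2K_X|$ is base point free.*
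4. *A general member of $|-K_X|$ is a smooth simply connected Calabi–Yau variety of Picard number one with Brauer group $\mathbb Z/2$.*

*In particular, no smooth projective deformation of $X$ is stably rational, and $X$ is not deformation equivalent to any of the Fano manifolds of* [OR].

For $n=4$ we also compute the Hodge numbers (Proposition 4.3).

We use quadrics of rank three, that is, Gram matrices of $m$ vectors in an orthogonal space of dimension three. The quotient of the space of such vectors by $\mathrm{SO}(3)\times\mathbb C^*$ has two loci with nontrivial stabilizers. It takes $m$ quadratic equations to avoid the first and $2m-1$ to avoid the second, and the resulting variety is of general type. We therefore adjoin $m-1$ variables of degree one. They enlarge only the first locus, so they require no further equations, and each of them lowers the canonical class. This is exactly enough to reach a Fano manifold.

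The use of an orthogonal quotient and of the Lefschetz theorem to compute $H^3$ follows [OR]. For $m=4$, the graded rings below are of the symmetric determinantal type found by Catanese and Debarre [CD] for surfaces with $p_g=1$ and $K^2=2$. Coughlan [C] extended such surfaces to singular Fano sixfolds, so our fourfold is implicit in that format. What we add is its torsion, and the series in all even dimensions.

We do not settle whether a Fano manifold can have torsion of odd order in $H^3$, or whether examples of Picard number one exist in odd dimension. Proposition 5.1 shows that the present construction, for any orthogonal group of size at least three, gives only our series and that of [OR].

## 2. Basic results

### 2.1. Topology

A continuous map is *$d$-connected* if it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$. Such a map induces isomorphisms on $H_i$ and $H^i$ for $i<d$.

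**Theorem 2.1.** *Let $U$ be a smooth connected quasi-projective variety of dimension $N$, and $\varphi\colon U\to\mathbb P^M$ a morphism with finite fibers. If $L\subset \mathbb P^M$ is a general linear subspace of codimension $c$, then the inclusion $\varphi^{-1}(L)\to U$ is $(N-c)$-connected.*

*Proof.* See [GM, Part II, §1.2]. ∎

We also use the standard consequence of transversality that the complement of a closed algebraic subset of codimension at least $c$ in $\mathbb C^N$ is $(2c-2)$-connected.

Set $G:=\mathrm{SO}(3,\mathbb C)\times\mathbb C^*$. Then $BG\simeq B\mathrm{SO}(3)\times\mathbb{CP}^\infty$ is simply connected, and
$$
H_2(BG,\mathbb Z)\simeq\mathbb Z\oplus\mathbb Z/2,\qquad H^2(BG,\mathbb Z)\simeq\mathbb Z,\qquad H^3(BG,\mathbb Z)\simeq\mathbb Z/2. \tag{2.1}
$$
The group $H^2$ is generated by the class of the character $(g,t)\mapsto t$.

### 2.2. Invariant theory

Let $S$ be a vector space of dimension three with a nondegenerate symmetric bilinear form $(\ ,\ )$.

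**Theorem 2.2.**

1. *The ring $\mathbb C[S^m]^{\mathrm{SO}(S)}$ is generated by the functions $(x_i,x_j)$ and $\det(x_i,x_j,x_l)$.*
2. *The invariant ring of a linear representation of a reductive group is Cohen–Macaulay.*
3. *If a reductive group acts with trivial stabilizers on a smooth variety and a good quotient exists, then the quotient is smooth and the quotient map is a principal bundle.*

*Proof.* See [W], [HR] and [L], respectively. ∎

The variety of symmetric $m\times m$ matrices of rank at most $j\le m$ is irreducible of dimension
$$
d_j:=jm-\binom j2. \tag{2.2}
$$

## 3. The varieties $X_k$

In this section we fix $m\ge4$ and $0\le k\le m-1$.

### 3.1. The quotient $Y$ and its free locus

Let $G=\mathrm{SO}(S)\times \mathbb C^*$ act on $V:=S^m\oplus\mathbb C^k$ by
$$
(g,t)\cdot(x_1,\dots,x_m;\,y)=(tgx_1,\dots,tgx_m;\,ty).
$$
We regard $x=(x_1,\dots,x_m)$ as a linear map $\mathbb C^m\to S$, and write $Q(x):=((x_i,x_j))_{i,j}$ for its Gram matrix. The rank of $Q(x)$ is the rank of the restriction of the bilinear form to $\operatorname{Im}x$. We set
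$$
R:=\mathbb C[V]^{\mathrm{SO}(S)},\qquad Y:=\operatorname{Proj}R,
$$
where $R$ is graded by polynomial degree.

By Theorem 2.2 (1), $R$ is generated by the $y_a$ in degree one, the $Q_{ij}$ in degree two, and the determinants in degree three. The square of each determinant is, up to a constant, a principal minor of $Q$. Hence $R$ is finite over the subring generated by the $Q_{ij}$ and the $y_ay_b$, and we obtain a finite morphism
$$
\varphi\colon Y\to\mathbb P:=\mathbb P(\mathsf S^2\mathbb C^m\oplus\mathsf S^2\mathbb C^k),\qquad (x,y)\mapsto[Q(x),\,yy^{T}].
$$
The variety $Y$ is the good quotient by $G$ of the open set $\{(Q(x),y)\ne0\}\subset V$.

Consider the closed subsets
$$
\Sigma_1:=\{[vv^T,yy^T]\mid 0\neq(v,y)\in\mathbb C^m\oplus\mathbb C^k\},\qquad
\Sigma_2:=\{[Q,0]\mid\operatorname{rank}Q\le2\}
$$
of $\mathbb P$. Their dimensions are
$$
\dim\Sigma_1=m+k-1\le 2m-2,\qquad\dim\Sigma_2=2m-2. \tag{3.1}
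$$
Let $U:=Y\setminus\varphi^{-1}(\Sigma_1\cup\Sigma_2)$. Its inverse image in $V$ is
$$
V^\circ=\{\operatorname{rank}Q(x)=3\}\ \cup\ \{\operatorname{rank}Q(x)=2,\ y\ne0\}.
$$

**Lemma 3.1.** *The map $V^\circ\to U$ is a principal $G$-bundle, and $U$ is smooth of dimension $3m+k-4$.*

*Proof.* By Theorem 2.2 (3), it suffices to show that the stabilizers are trivial. Suppose that $(g,t)$ fixes $(x,y)\in V^\circ$.

If $y\ne0$, then $t=1$. Since $\operatorname{rank}Q(x)\ge2$, the image of $x$ contains a nondegenerate plane, which $g$ fixes pointwise. As $\det g=1$, the element $g$ also acts trivially on the orthogonal line. Thus $g=1$.

If $y=0$, then $x$ is surjective, so $g=t^{-1}\mathrm{id}_S$. The only scalar in $\mathrm{SO}(S)$ is the identity, so $(g,t)=(1,1)$. ∎

**Lemma 3.2.** *If $k\ge1$, the classifying map $U\to BG$ is $(2m-3)$-connected.*

*Proof.* The complement of $V^\circ$ is the union of
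$$
Z_1:=\{\operatorname{rank}Q(x)\le1\}\quad\text{and}\quad Z_2:=\{\operatorname{rank}Q(x)\le2,\ y=0\}.
$$
If $\operatorname{rank}Q(x)\le1$, then $\operatorname{Im}x$ is contained in a degenerate plane of $S$. Indeed, either it is such a plane, or it has dimension at most one, and every point of $\mathbb P(S)$ lies on a tangent line to the isotropic conic. The degenerate planes form a curve. Hence these $x$ form a set of dimension at most $2m+1$, and $\operatorname{codim}Z_1\ge m-1$.

The condition $\operatorname{rank}Q(x)\le2$ means that $x$ is not surjective. Hence $\operatorname{codim}Z_2=(m-2)+k\ge m-1$.

Therefore $V^\circ$ is $(2m-4)$-connected. By Lemma 3.1, it is the homotopy fiber of $U\to BG$. ∎

Let $\mathcal E$ and $H$ be the vector bundles on $U$ associated with the representation $S$ of $\mathrm{SO}(S)$ and the character $(g,t)\mapsto t$. Then
$$
\mathcal E\simeq\mathcal E^*,\quad \det\mathcal E\simeq\mathcal O_U,\quad H^{\otimes d}\simeq\mathcal O_Y(d)|_U,\quad H^{\otimes2}\simeq\varphi^*\mathcal O_{\mathbb P}(1)|_U.
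$$
The adjoint representation of $\mathrm{SO}(S)$ is isomorphic to $S$. So the tangent sequence of the principal bundle descends to
$$
0\to\mathcal E\oplus\mathcal O_U\to(\mathcal E\otimes H)^{\oplus m}\oplus H^{\oplus k}\to T_U\to0. \tag{3.2}
$$
In particular, $-K_U=(3m+k)H$. We keep the symbols $\mathcal E$ and $H$ for restrictions to subvarieties of $U$.

### 3.2. Sections by invariant quadrics

Choose general elements $f_1,\dots,f_{2m-1}\in R_2$. Explicitly,
$$
f_l=\operatorname{tr}(A_l\,Q(x))+y^TB_l\,y
$$
with general symmetric matrices $A_l$ and $B_l$ of sizes $m$ and $k$. We define
$$
X_k:=\operatorname{Proj}R/(f_1,\dots,f_{2m-1})\subset Y.
$$

**Proposition 3.3.** *The scheme $X_k$ is contained in $U$. It is smooth and projective of dimension $m+k-3$, the bundle $H$ is ample on it, and*
$$
K_{X_k}=(m-2-k)H.
$$

*Proof.* We have $X_k=\varphi^{-1}(L)$ for a general linear subspace $L\subset\mathbb P$ of codimension $2m-1$. By (3.1), $L$ is disjoint from $\Sigma_1\cup\Sigma_2$, so $X_k\subset U$. Since $\varphi$ is finite and $\dim Y=3m+k-4\ge2m-1$, the scheme $X_k$ is nonempty. By Lemma 3.1 and Bertini's theorem, it is smooth of dimension $(3m+k-4)-(2m-1)$.

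The bundle $H$ is ample because $\varphi$ is finite. By (3.2) and adjunction, $K_{X_k}=\bigl(2(2m-1)-(3m+k)\bigr)H$. ∎

**Proposition 3.4.** *Suppose that $k\ge1$ and $d:=\dim X_k\ge3$. Then $X_k$ is connected and simply connected, $\operatorname{Pic}X_k=\mathbb ZH$, and*
$$
\operatorname{Br}X_k\simeq\operatorname{Tors}H^3(X_k,\mathbb Z)\simeq\mathbb Z/2.
$$
*If $d\ge4$, then $H^3(X_k,\mathbb Z)\simeq\mathbb Z/2$.*

*Proof.* By Theorem 2.1 applied to $\varphi|_U$, the inclusion $X_k\to U$ is $d$-connected. Since $d\le2m-4$, Lemma 3.2 shows that $X_k\to BG$ is $d$-connected as well.

By (2.1), $X_k$ is connected and simply connected, with $H_2(X_k,\mathbb Z)\simeq\mathbb Z\oplus\mathbb Z/2$ and $H^2(X_k,\mathbb Z)=\mathbb Zc_1(H)$. The universal coefficient theorem gives $\operatorname{Tors}H^3(X_k,\mathbb Z)\simeq\mathbb Z/2$. For $d\ge4$ we have $H^3(X_k,\mathbb Z)\simeq H^3(BG,\mathbb Z)$.

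As $b_1=0$ and $b_2=1$, Hodge theory gives $H^1(\mathcal O_{X_k})=H^2(\mathcal O_{X_k})=0$. The exponential sequence now identifies $\operatorname{Pic}X_k$ with $H^2(X_k,\mathbb Z)$, and $\operatorname{Br}X_k$ with $\operatorname{Tors}H^3(X_k,\mathbb Z)$. ∎

**Remark 3.5.** Under $\mathrm{SO}(S)\simeq\mathrm{PGL}_2$, the generator of $H^3(BG,\mathbb Z)$ is the universal Brauer class. So the nonzero element of $\operatorname{Br}X_k$ is represented by the smooth conic bundle of isotropic lines in $\mathcal E$.

## 4. The Fano manifolds

We now take $k=m-1$, and set
$$
X:=X_{m-1},\qquad n:=\dim X=2m-4,\qquad A:=R/(f_1,\dots,f_{2m-1}).
$$
By Proposition 3.3, $-K_X=H$ is ample.

### 4.1. The anticanonical ring

**Lemma 4.1.** *We have $A\simeq\bigoplus_{d\ge0}H^0(X,-dK_X)$. For $0\le t<1$, the Hilbert series of $A$ is $(1+t)^{2m-1}I(t)$, where*
$$
I(t):=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos\theta}{(1-2t\cos\theta+t^2)^m}\,d\theta .
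$$

*Proof.* The ring $R$ is Cohen–Macaulay of dimension $4m-4$, and $\dim A=n+1=(4m-4)-(2m-1)$. Hence the $f_l$ form a regular sequence, and $A$ is Cohen–Macaulay of dimension at least two. It follows that $A_d=H^0(X,\mathcal O_X(d))$ for all $d$. Since $X\subset U$, we have $\mathcal O_X(d)\simeq H^{\otimes d}$.

The eigenvalues on $S$ of a rotation through $\theta$ are $1$ and $e^{\pm i\theta}$. Molien's formula and Weyl's integration formula therefore show that the Hilbert series of $R$ is $(1-t)^{-m-k}I(t)$. Here $m+k=2m-1$, and passing to $A$ multiplies the series by $(1-t^2)^{2m-1}$. ∎

**Lemma 4.2.** $\displaystyle(-K_X)^n=\frac{(2m-4)!}{(m-2)!\,(m-1)!}$.

*Proof.* By Lemma 4.1,
$$
(-K_X)^n=2^{2m-1}\lim_{\varepsilon\to0^+}\varepsilon^{2m-3}I(1-\varepsilon).
$$
For $t=1-\varepsilon$ we have $1-2t\cos\theta+t^2=\varepsilon^2+2t(1-\cos\theta)$. We substitute $\theta=\varepsilon u$. The bounds $2\theta^2/\pi^2\le1-\cos\theta\le\theta^2/2$ on $[-\pi,\pi]$ allow us to use dominated convergence, so the limit is
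$$
\frac1{4\pi}\int_{-\infty}^\infty\frac{u^2\,du}{(1+u^2)^m}
=\frac{\Gamma(\frac32)\,\Gamma(m-\frac32)}{4\pi\,\Gamma(m)}
=\frac1{2^{2m-1}}\cdot\frac{(2m-4)!}{(m-2)!\,(m-1)!}.\qquad∎
$$

### 4.2. Proof of Theorem 1.1

Take $m=\frac n2+2$. Assertion (1) follows from Propositions 3.3 and 3.4. By Lemma 4.1, the variables $y_1,\dots,y_{m-1}$ form a basis of $H^0(X,-K_X)$. Together with Lemma 4.2, this proves (2).

A general choice of the $f_l$ remains general after setting $y_{k+1}=\dots=y_{m-1}=0$. Thus these equations cut out $X_k$ in $X$, and Propositions 3.3 and 3.4 apply to these subvarieties. The base scheme of $|-K_X|$ is $X_0$, which is smooth of dimension $m-3=\frac n2-1$. The bundle $-2K_X=\varphi^*\mathcal O_{\mathbb P}(1)|_X$ is globally generated. This proves (3).

The divisor $X_{m-2}\in|-K_X|$ is smooth of dimension $n-1\ge3$, and it has the properties stated in (4). Hence a general member of $|-K_X|$ is smooth and diffeomorphic to it. The last paragraph of the proof of Proposition 3.4 then gives (4).

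The torsion of $H^3$ is constant in smooth projective families and vanishes for stably rational varieties. This proves the statement on stable rationality.

Finally, the anticanonical bundle of the $n$-dimensional Fano manifold of [OR] is the pull-back of $\mathcal O(1)$ by a finite morphism. So it has at least $n+1$ independent sections. The number $\chi(-K)$ is a deformation invariant, and it equals $h^0(-K)$ on a Fano manifold. Since $\frac n2+1<n+1$, the two manifolds are not deformation equivalent. ∎

### 4.3. Case $n=4$

**Proposition 4.3.** *Suppose $n=4$. Then $(-K_X)^4=2$, $h^0(-K_X)=3$, and*
$$
h^{1,1}(X)=1,\qquad h^{1,2}(X)=0,\qquad h^{1,3}(X)=18,\qquad h^{2,2}(X)=110.
$$
*A smooth $D\in|-K_X|$ satisfies $H^3\cdot D=2$, $c_2(D)\cdot H=20$ and $(h^{1,1},h^{2,1})=(1,23)$.*

*Proof.* We work in rational cohomology, and put $h:=c_1(H)$ and $p:=c_2(\mathcal E)$. Since $\mathcal E$ is self-dual, $c(\mathcal E)=1+p$ and $c(\mathcal E\otimes H)=(1+h)((1+h)^2+p)$. By (3.2),
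$$
c(T_X)=\frac{(1+h)^7\bigl((1+h)^2+p\bigr)^4}{(1+p)(1+2h)^7}.
$$
Expanding, we obtain
$$
c_1=h,\quad c_2=7h^2+3p,\quad c_3=-7h^3-5hp,\quad c_4=35h^4+25h^2p+3p^2 .
$$

We know $h^4=2$ and $\chi(-K_X)=3$. The formula $\chi(-K_X)=1+\frac1{12}(2c_1^4+c_1^2c_2)$ gives $c_1^2c_2=20$, hence $h^2p=2$. Therefore
$$
c_1c_3=-24,\qquad c_2^2=182+9p^2,\qquad c_4=120+3p^2 .
$$
The Todd genus gives
$$
720=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4=480+24p^2 .
$$
Thus $p^2=10$ and $c_4=150$.

By Proposition 3.4, $b_2=1$ and $b_3=0$, so $b_4=146$. By Riemann–Roch,
$$
-1-h^{1,3}=\chi(\Omega_X^1)=4-\tfrac1{12}(2c_4+c_1c_3)=-19 .
$$
Hence $h^{1,3}=18$ and $h^{2,2}=110$.

For $D$ we use $c(T_D)=c(T_X)|_D/(1+h)$. It gives $c_2(D)\cdot H=c_1^2c_2=20$ and $c_3(D)=c_1c_3-c_1^2c_2=-44$. Since $D$ is simply connected with $b_2=1$, we get $h^{2,1}(D)=23$. ∎

## 5. Other orthogonal groups

In this section $S$ has arbitrary dimension $r\ge3$. Let $V:=S^m\oplus\mathbb C^k$ with $m\ge r$ and $k\ge0$, and let $\overline G$ be the image of $\mathrm{SO}(S)\times\mathbb C^*$ in $\mathrm{GL}(V)$. We define $Y$ and the finite morphism $\varphi$ as in Subsection 3.1.

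**Proposition 5.1.** *Let $X=\varphi^{-1}(L)$ for a general linear subspace $L$ of codimension $c$. Suppose that $\overline G$ acts with trivial stabilizers on the semistable points over $X$, and that $X$ is a Fano manifold of positive dimension. Then*
$$
(r,k,c)=(3,\,m-1,\,2m-1)\quad\text{or}\quad(4,\,0,\,2m-1).
$$

The second case is the series of [OR], where the case of even $r$ and $k=0$ is treated.

*Proof.* As in (3.2), $-2K_X$ is numerically equivalent to $\varphi^*\mathcal O_{\mathbb P}(rm+k-2c)$. Hence
$$
2c<rm+k. \tag{5.1}
$$
A general $L$ meets any given constructible subset of $\mathbb P$ of dimension at least $c$. We apply this to the images of two sets of points with nontrivial stabilizer.

If $\operatorname{Im}x$ is nondegenerate of dimension $r-2$, then $(x,y)$ is fixed by a copy of $\mathrm{SO}(2)$. Therefore, with the notation (2.2),
$$
c\ge d_{r-2}+k. \tag{5.2}
$$

Let $j$ be the largest even integer not exceeding $r$. Suppose that $\operatorname{Im}x$ is nondegenerate of dimension $j$. Let $g$ act by $-1$ on $\operatorname{Im}x$ and by $1$ on its orthogonal complement. Then $(g,-1)$ fixes $(x,0)$, and it acts nontrivially on $V$ unless $r$ is even and $k=0$. Outside that case we obtain
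$$
c\ge d_j, \tag{5.3}
$$
and (5.1)–(5.3) give $d_{r-2}+d_j<rm$.

**Case $r$ odd.** The last inequality reads $(r-3)m<(r-2)^2$. Since $m\ge r$, it forces $r=3$. Then $c\ge m+k$, $c\ge2m-1$ and $2c\le3m+k-1$. All three must be equalities, so $k=m-1$ and $c=2m-1$.

**Case $r$ even, $k>0$.** The inequality reads $(r-2)m<r^2-3r+3$. This is impossible for $m\ge r\ge4$.

**Case $r$ even, $k=0$.** From (5.1) and (5.2) we get $(r-4)m<(r-2)(r-3)$. Since $m\ge r$, this forces $r=4$. Then $2m-1\le c<2m$. ∎
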